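# Uniqueness for randomized mean field games by one change of measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue proved that forcing a first-order mean field game by an infinite-dimensional Ornstein–Uhlenbeck process makes its equilibrium unique, on any time horizon and without monotonicity. We give a short proof. One consequence of Girsanov's theorem, used three times, shows that the natural iteration on feedbacks preserves a Lipschitz bound, that it is a contraction on the whole time interval, and that every solution is given by its fixed point. The proof needs no small-time theory, Galerkin approximation, parabolic regularity or semigroup gradient estimate. We also give short proofs of Delarue's two companion theorems, on the master equation and on approximate Nash equilibria.

## 1. Introduction

### 1.1 The theorem

Fix $T>0$ and $d\ge1$. Let $\mathbb S=\mathbb R/\mathbb Z$ and $H=L^2(\mathbb S;\mathbb R^d)$, with norm $|\cdot|$. Let $(e_k)$ be the real Fourier basis of $H$, and write $x^k=\langle x,e_k\rangle$. Then $\Delta e_k=-\lambda_ke_k$, where the $\lambda_k$ are the numbers $(2\pi n)^2$, $n\ge0$, each with multiplicity at most $2d$. The operators $S_t=e^{t\Delta}$ have norm at most one.

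Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions and carry a cylindrical $(\mathcal F_t)$-Wiener process $W=\sum_kW^ke_k$. The filtration may be larger than that of $W$. Write $E_t=E[\,\cdot\mid\mathcal F_t]$.

Given $B,F,G:H\to H$ and $\xi\in L^2(\mathcal F_0;H)$, consider the following system, read coordinate by coordinate:
$$
\begin{aligned}
dX_t&=\big(\Delta X_t+B(X_t)-Y_t\big)\,dt+dW_t,& X_0&=\xi,\\
dY_t&=-F(X_t)\,dt+Z_t\,dW_t,& Y_T&=G(X_T).
\end{aligned}\tag{1}
$$
As in [4, Definition 7], a *solution* is a progressively measurable triple satisfying (1) and
$$
\sum_kE\sup_{t\le T}\big(|X^k_t|^2+|Y^k_t|^2\big)+\sum_{k,j}E\int_0^T|Z^{k,j}_t|^2dt<\infty.\tag{2}
$$
Statement numbers in [4] refer to the arXiv version.

**Theorem 1.** *Let $B,F,G$ be bounded and Lipschitz. Choose $M>0$ with $M\ge\|G\|_\infty+T\|F\|_\infty$, and put $L=\operatorname{Lip}G+T\operatorname{Lip}F$ and $K=\operatorname{Lip}B$.*

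*For every $\xi\in L^2(\mathcal F_0;H)$, system (1) has exactly one solution. Almost surely, $Y_t=U(t,X_t)$ for all $t$. Here $U:[0,T]\times H\to H$ is continuous, does not depend on $\xi$, and satisfies*
$$
|U|\le M,\qquad \operatorname{Lip}U(t,\cdot)\le(2L+K)\,e^{8M^2(T-t)}.
$$

The game in [4] has a drift $b:\mathcal P_2(\mathbb R^d)\to\mathbb R^d$ and continuous costs $f,g:\mathbb R^d\times\mathcal P_2(\mathbb R^d)\to\mathbb R$ of at most quadratic growth. The space $\mathcal P_2(\mathbb R^d)$ carries the Wasserstein distance $\mathcal W_2$. The standing assumption is:

**(A)** The costs $f,g$ are convex and differentiable in their first variable, with gradients $\nabla f,\nabla g$. The functions $b,\nabla f,\nabla g$ are bounded and Lipschitz.

For $x\in H$, let $\mu_x=\mathrm{Leb}\circ x^{-1}$ and set
$$
B(x)(z)=b(\mu_x),\qquad F(x)(z)=\nabla f(x(z),\mu_x),\qquad G(x)(z)=\nabla g(x(z),\mu_x).\tag{3}
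$$
These maps are bounded and Lipschitz on $H$, because $\mathcal W_2(\mu_x,\mu_{x'})\le|x-x'|$. So Theorem 1 contains the main theorem of [4], its Theorem 10, together with its Lemma 11. Uniqueness of the equilibrium of the game is Corollary 3 below.

### 1.2 Previous work

Apart from the explicit constants, Theorem 1 is due to Delarue [4]. His proof, the only one we know, has five stages:

1. Solve (1) in small time, with stability estimates.
2. Introduce Galerkin approximations.
3. Obtain global differentiable decoupling fields for these from the finite-dimensional theory of nondegenerate forward–backward equations and quasilinear parabolic systems [3, 5]; see also [12].
4. Bound their gradients uniformly in the dimension, using the smoothing of the Ornstein–Uhlenbeck semigroup and a singular Gronwall lemma.
5. Pass to the limit and patch the local solutions by induction.

Foguen Tchuendom [8] treats linear-quadratic games, where a finite-dimensional noise suffices. Delarue and Ouknine [6] prove a one-dimensional analogue for a coloured and reflected noise, which we do not treat. They use the analogue of the map $\Phi$ below, again with a short-time analysis and a smoothing estimate.

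### 1.3 What is new

The contribution is the proof. Lemma 2 and Banach's fixed point theorem replace all five stages. Sections 2 and 3 contain the entire argument, and use no result on forward–backward systems or on partial differential equations. The proof also shows that plain iteration of the feedback converges geometrically on every horizon.

Sections 4 and 5 prove the other two main results of [4], its Theorems 12 and 14. They are not needed for Theorem 1.

Several ingredients have precedents.

- The idea of getting a global contraction from a Girsanov bound in total variation is taken from Lacker's treatment of McKean–Vlasov equations [10].
- Changes of measure are used for finite-dimensional forward–backward systems in [11, 13], and for a learning scheme in linear-quadratic games in [7].
- Trading a shift of the initial point for a change of drift is the idea behind Bismut's formula [1].

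The observation here is that a single conditional estimate gives the contraction, the Lipschitz bound needed for strong solutions, and uniqueness among solutions not assumed to be in feedback form.

## 2. Preliminaries

Besides elementary Itô calculus, we use two textbook theorems.

**Girsanov's theorem** (see [2, Chapter 10]). Let $a$ be a progressive $H$-valued process with $\int_0^T|a_s|^2ds$ bounded by a constant. Then
$$
\mathcal E_t(a)=\exp\Big(\int_0^t\langle a_s,dW_s\rangle-\frac12\int_0^t|a_s|^2ds\Big)
$$
is a martingale, and $W-\int_0^\cdot a_s\,ds$ is a cylindrical $(\mathcal F_t)$-Wiener process under $\mathcal E_T(a)\cdot P$.

**Itô's representation theorem.** Every square-integrable real random variable $\zeta$ that is measurable for $\mathcal F_0\vee\sigma(W_s:s\le T)$ equals $E_0\zeta+\sum_j\int_0^TZ^j_s\,dW^j_s$. The $Z^j$ are progressive and $\sum_jE\int_0^T|Z_s^j|^2ds\le E\zeta^2$.

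Throughout, $C$ denotes a constant that may change from line to line.

**The noise.** Let $O^k_t=\int_0^te^{-\lambda_k(t-s)}dW^k_s$. If $\lambda_k>0$, this is a centred Gaussian variable of variance at most $1/(2\lambda_k)$. Itô's formula gives
$$
(O^k_t)^6\le15\int_0^t(O^k_s)^4ds+6\int_0^t(O^k_s)^5dW^k_s .
$$
By Doob's inequality, $E\sup_t(O^k_t)^6\le C\lambda_k^{-2}$, so $E\sup_t(O^k_t)^2\le C\lambda_k^{-2/3}$. Since $\sum_{n\ge1} n^{-4/3}<\infty$,
$$
\sum_kE\sup_{t\le T}|O^k_t|^2<\infty.\tag{4}
$$
In particular, $O=\sum_kO^ke_k$ has continuous paths in $H$.

**The forward equation.** We say that a continuous adapted $H$-valued process $X$ *has drift $\beta$ on $[t,T]$* if $dX_s=(\Delta X_s+\beta_s)ds+dW_s$ there, coordinate by coordinate. Equivalently,
$$
X_s=S_{s-t}X_t+\int_t^sS_{s-r}\beta_r\,dr+(O_s-S_{s-t}O_t),\qquad t\le s\le T.\tag{5}
$$

A *feedback* is a bounded Borel map $u:[0,T]\times H\to H$ that is Lipschitz in $x$, uniformly in $t$. Put $B_u(t,x)=B(x)-u(t,x)$. With $\beta_r=B_u(r,X_r)$, equation (5) is a Lipschitz integral equation for each $\omega$. Picard iteration gives a unique solution for any $\mathcal F_t$-measurable $X_t$. Let $X^{u,t,x}$ be the solution with $X_t=x$. Like the Picard iterates, it is jointly measurable in $(t,x,s,\omega)$.

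Define
$$
\Gamma_t(X)=G(X_T)+\int_t^TF(X_s)\,ds,\qquad \Phi u(t,x)=E\,\Gamma_t(X^{u,t,x}).
$$
The functional $\Gamma_t$ is bounded by $M$ and is $L$-Lipschitz for the supremum norm on paths. The function $\Phi u$ is Borel and bounded by $M$. Moreover,
$$
X\text{ has drift }B_u(s,X_s)\text{ on }[t,T]\quad\Longrightarrow\quad E_t\Gamma_t(X)=\Phi u(t,X_t).\tag{6}
$$
Indeed, $X$ is then a fixed Borel function of $X_t$ and of the path $(O_s-S_{s-t}O_t)_{s\ge t}$, and this path is independent of $\mathcal F_t$. Its law is the same for every cylindrical Wiener process. So (6) holds with the same function $\Phi u$ on every stochastic basis.

## 3. Proof of Theorem 1

Put $w_t=e^{8M^2(T-t)}\ge1$. Relative to this weight, an error in the drift causes at most half that error in the conditional expectation of $\Gamma_t$.

**Lemma 2.** *Let $u$ be a feedback and $\varepsilon\ge0$ a constant. Suppose that $X$ has drift $\beta$ on $[t,T]$ and that $|\beta_s-B_u(s,X_s)|\le\varepsilon w_s$ for almost every $(s,\omega)$. Then*
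$$
\big|E_t\Gamma_t(X)-\Phi u(t,X_t)\big|\le\tfrac12\,\varepsilon w_t\qquad\text{a.s.}
$$

*Proof.* Let $a_s=(B_u(s,X_s)-\beta_s)\mathbf 1_{s\ge t}$ and $\kappa=\varepsilon w_t/(4M)$. Then
$$
\int_0^T|a_s|^2ds\le\varepsilon^2\int_t^Tw_s^2\,ds\le\kappa^2 .
$$
Let $\rho=\mathcal E_T(a)$, so that $E_t\rho=1$. Under $\rho\cdot P$, the process $X$ has drift $B_u(s,X_s)$ relative to the Wiener process $W-\int_0^\cdot a_s\,ds$. By (6) and Bayes' rule,
$$
\Phi u(t,X_t)=E_t[\rho\,\Gamma_t(X)].
$$
Since $\rho^2\le e^{\kappa^2}\mathcal E_T(2a)$, we have $E_t(\rho-1)^2\le e^{\kappa^2}-1$. Hence
$$
E_t|\rho-1|\le\min\Big\{2,\sqrt{e^{\kappa^2}-1}\Big\}\le2\kappa,
$$
using the first entry when $\kappa\ge1$ and the second when $\kappa\le1$. As $|\Gamma_t|\le M$, the difference to be estimated is at most $2M\kappa=\varepsilon w_t/2$. ∎

Let $\ell=2L+K$. Let $\mathcal C$ be the set of feedbacks with $|u|\le M$ and $\operatorname{Lip}u(t,\cdot)\le\ell w_t$ for all $t$. It contains $0$ and is complete for the norm
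$$
\|u\|_w=\sup_{t,x}|u(t,x)|/w_t .
$$

**Step 1: $\Phi$ maps $\mathcal C$ into itself.** Take $u\in\mathcal C$ and $x,h\in H$. Put $X=X^{u,t,x}$ and $X'_s=X_s+S_{s-t}h$, so that $|X'_s-X_s|\le|h|$.

By (5), $X'$ starts from $x+h$ and has drift $B_u(s,X_s)$. This differs from $B_u(s,X'_s)$ by at most $(K+\ell)|h|w_s$. Lemma 2, applied to $X'$, gives
$$
\begin{aligned}
|\Phi u(t,x+h)-\Phi u(t,x)|&\le|\Phi u(t,x+h)-E\Gamma_t(X')|+E|\Gamma_t(X')-\Gamma_t(X)|\\
&\le\tfrac12(K+\ell)|h|w_t+L|h|\\
&\le\ell w_t|h|.
\end{aligned}
$$

**Step 2: $\Phi$ is a contraction.** For any two feedbacks $u,v$, apply Lemma 2 to $X^{v,t,x}$ with $\varepsilon=\|u-v\|_w$. This gives
$$
\|\Phi u-\Phi v\|_w\le\tfrac12\|u-v\|_w.\tag{7}
$$
By Banach's theorem, $\Phi$ has a fixed point $U\in\mathcal C$.

**Step 3: uniqueness.** Take conditional expectations in the backward equation. Every solution of (1) then satisfies
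$$
X_0=\xi,\qquad X\text{ has drift }B(X_s)-Y_s,\qquad Y_t=E_t\Gamma_t(X)\ \text{ for each }t.\tag{8}
$$
Consider any pair satisfying (8), with $Y$ progressive. The number
$$
\varepsilon=\sup_{t\le T}\ \|Y_t-U(t,X_t)\|_{L^\infty(\Omega;H)}\big/w_t
$$
is at most $2M$. Lemma 2 with $u=U=\Phi U$ gives $\varepsilon\le\varepsilon/2$, so $\varepsilon=0$.

Thus $X$ is the unique process that starts from $\xi$ and has drift $B_U(s,X_s)$, and $Y_t=U(t,X_t)$ a.s. for each $t$. For a solution of (1), the backward equation now determines $\int Z\,dW$. By the Itô isometry it determines $Z$, up to a $dt\otimes dP$-null set.

**Step 4: existence.** Let $X$ start from $\xi$ and have drift $B_U(s,X_s)$. The bounded variable $\Gamma_0(X)$ is a function of $\xi$ and $W$. Representing each of its coordinates gives
$$
\Gamma_0(X)=E_0\Gamma_0(X)+\int_0^TZ_s\,dW_s,\qquad\sum_{k,j}E\int_0^T|Z_s^{k,j}|^2ds\le M^2.
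$$
Define
$$
Y_t=E_0\Gamma_0(X)-\int_0^tF(X_s)\,ds+\int_0^tZ_s\,dW_s .
$$
The backward equation holds by construction. Also $Y_t=E_t\Gamma_t(X)=U(t,X_t)$ by (6), so the forward equation holds.

Doob's inequality in each coordinate gives the part of (2) concerning $Y$. The part concerning $X$ follows from (4), the boundedness of $B_U$, and
$$
\sup_t|X^k_t|^2\le3|\xi^k|^2+3T\int_0^T|B_U^k(s,X_s)|^2ds+3\sup_t|O^k_t|^2 .
$$

It remains to check continuity of $U$ in time. For $t\le s$ and $X=X^{U,t,x}$, (6) gives $U(t,x)=E[U(s,X_s)+\int_t^sF(X_r)dr]$. By (5),
$$
|U(t,x)-U(s,x)|\le C\big(s-t+|S_{s-t}x-x|+E|O_{s-t}|\big),
$$
which tends to $0$ with $s-t$. So $U$ is jointly continuous, and $Y_t=U(t,X_t)$ holds for all $t$ outside a single null set. Theorem 1 is proved. ∎

The same argument applies from any initial time. Hence $U(t,x)$ is the initial value of $Y$ for the system started at $(t,x)$, which is the definition of the decoupling field in [4]. By (7), the iterates $u_0=0$, $u_{n+1}=\Phi u_n$ satisfy $\|u_n-U\|_\infty\le2^{-n}Me^{8M^2T}$.

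### The game

Assume (A), and define $B,F,G$ by (3). A control is a progressive $H$-valued process $\alpha$ with $E\int_0^T|\alpha_t|^2dt<\infty$. Let $X$ start from $\xi$ and have drift $B(X_t)+\alpha_t$, and put $\mu_t=\mu_{X_t}$.

The pair $(X,\alpha)$ is an *equilibrium* [4, Definition 3] if $\alpha$ is optimal when the flow $(\mu_t)$ and the forcing $\Delta X_t\,dt+dW_t$ are frozen. With these frozen, the control $\alpha+\delta$ produces the state $X+\theta$, where $\theta_t=\int_0^t\delta_s\,ds$. So the requirement is that $\delta=0$ minimize
$$
J(\delta)=E\int_{\mathbb S}\Big[g(X_T+\theta_T,\mu_T)+\int_0^T\Big(f(X_t+\theta_t,\mu_t)+\tfrac12|\alpha_t+\delta_t|^2\Big)dt\Big]dz,
$$
where the $H$-valued processes are evaluated at $z$.

**Corollary 3.** *Under (A), the randomized game has exactly one equilibrium for each $\xi\in L^2(\mathcal F_0;H)$. It is $(X,-Y)$, where $(X,Y,Z)$ solves (1).*

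*Proof.* The functional $J$ is convex. By dominated convergence and Fubini's theorem, its derivative at $0$ in the direction $\delta$ is
$$
E\Big[\langle G(X_T),\theta_T\rangle+\int_0^T\big(\langle F(X_t),\theta_t\rangle+\langle\alpha_t,\delta_t\rangle\big)dt\Big]=E\int_0^T\langle Y_t+\alpha_t,\delta_t\rangle\,dt,
$$
where $Y$ is the right-continuous version of $E_t\Gamma_t(X)$. So $(X,\alpha)$ is an equilibrium exactly when $\alpha=-Y$ almost everywhere. Equilibria therefore correspond to pairs satisfying (8). By Steps 3 and 4, there is exactly one such pair. ∎

## 4. The master equation

Let $P_r\phi(x)=E\phi(S_rx+O_r)$ be the Ornstein–Uhlenbeck semigroup. The next theorem, with the Lipschitz bound of Theorem 1, contains [4, Theorem 12]. Since $U$ is already constructed, only a linear equation remains to be solved.

**Theorem 4.** *Under the hypotheses of Theorem 1, $U(t,\cdot)$ is Fréchet differentiable for $t<T$, and*
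$$
U(t,\cdot)=P_{T-t}G+\int_t^TP_{s-t}\big[F+DU(s,\cdot)\big(B-U(s,\cdot)\big)\big]\,ds.\tag{9}
$$
*It is the only feedback with these properties.*

*Proof.* We first derive two classical formulas for a bounded Borel function $\phi$ on $H$, with values in $\mathbb R$ or $H$.

For $r>0$ and $h\in H$, let $\zeta=\frac1r\int_0^r\langle S_sh,dW_s\rangle$. This is a centred Gaussian variable, linear in $h$, with variance $\sigma^2\le|h|^2/r$. Adding the drift $S_sh/r$ shifts $O_r$ by $S_rh$. So Girsanov's theorem gives
$$
P_r\phi(x+h)=E\big[\phi(S_rx+O_r)\,e^{\zeta-\sigma^2/2}\big].
$$
We have $E(e^{\zeta-\sigma^2/2}-1-\zeta)^2=e^{\sigma^2}-1-\sigma^2$, which is of order $\sigma^4$ as $\sigma\to0$. Hence $P_r\phi$ is Fréchet differentiable, with
$$
DP_r\phi(x)h=E[\phi(S_rx+O_r)\,\zeta],\qquad\|DP_r\phi(x)\|\le r^{-1/2}\|\phi\|_\infty.\tag{10}
$$

Next, if $X_t=x$ and $X$ has a bounded drift $\beta$, then for $t<r\le T$,
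$$
E\phi(X_r)=P_{r-t}\phi(x)+E\int_t^rDP_{r-s}\phi(X_s)\beta_s\,ds.\tag{11}
$$
It suffices to prove this for real $\phi$. Suppose first that $\phi(x)$ is $\cos\langle h,x\rangle$ or $\sin\langle h,x\rangle$, with $h$ a finite combination of the $e_k$. Then (11) is the finite-dimensional Itô formula for $s\mapsto P_{r-s}\phi(X_s)$. These functions span an algebra that contains the constants and generates the Borel $\sigma$-field of $H$. By (10), identity (11) is stable under bounded pointwise limits of $\phi$. The monotone class theorem therefore gives (11) in general.

For bounded Borel $\psi:[0,T)\times H\to H$, put
$$
v_\psi(t,\cdot)=P_{T-t}G+\int_t^TP_{r-t}\psi(r,\cdot)\,dr .
$$
By (10) and dominated convergence, $v_\psi(t,\cdot)$ is Fréchet differentiable for $t<T$, with $\|Dv_\psi\|\le\operatorname{Lip}G+2\sqrt T\|\psi\|_\infty$. The map $(t,x,h)\mapsto Dv_\psi(t,x)h$ is Borel, being a limit of difference quotients.

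Let $u$ be a feedback and $X=X^{u,t,x}$. Apply (11) to $G$ and to each $\psi(r,\cdot)$, and use Fubini's theorem:
$$
E\Big[G(X_T)+\int_t^T\psi(s,X_s)\,ds\Big]=v_\psi(t,x)+E\int_t^T(Dv_\psi\,B_u)(s,X_s)\,ds.
$$
Consequently,
$$
\psi=F+Dv_\psi\,B_u\quad\Longrightarrow\quad v_\psi=\Phi u.\tag{12}
$$

Give the bounded Borel functions the norm $\sup_{t,x}e^{-\gamma(T-t)}|\psi(t,x)|$. By (10), the map $\psi\mapsto F+Dv_\psi\,B_U$ has Lipschitz constant at most
$$
\|B_U\|_\infty\int_0^\infty r^{-1/2}e^{-\gamma r}dr,
$$
which is less than $1$ for large $\gamma$. For its fixed point $\psi$, (12) gives $v_\psi=\Phi U=U$. This proves differentiability and (9).

If another differentiable feedback $V$ solves (9), apply (12) with $u=V$ and $\psi=F+DV\,B_V$. This gives $V=\Phi V$, and then $V=U$ by (7). ∎

## 5. Approximate Nash equilibria

We recall the finite game of [4, Section 3.3]. There are $N$ sites $k\in\mathbb Z/N\mathbb Z$, each with $m=m_N$ players. Put
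$$
I_k=\Big[\frac kN,\frac{k+1}N\Big),\qquad \Pi_kh=N\int_{I_k}h,\qquad(\Delta_Nv)^k=N^2(v^{k+1}+v^{k-1}-2v^k).
$$
The initial condition $\xi\in H$ is deterministic. Player $(k,j)$ chooses a square-integrable $\mathbb R^d$-valued control $\alpha^{k,j}$, progressive for the filtration of $W$. Her state solves
$$
d\chi^{k,j}_t=\big(b(\nu_t)+\alpha^{k,j}_t+(\Delta_N\bar\chi_t)^k\big)dt+\Pi_k\,dW_t,\qquad\chi_0^{k,j}=\Pi_k\xi .
$$
Here $\bar\chi^k$ is the mean state at site $k$, and $\nu_t$ is the empirical measure of all $Nm$ states. Her cost is
$$
E\Big[g(\chi_T^{k,j},\nu_T)+\int_0^T\Big(f(\chi_t^{k,j},\nu_t)+\tfrac12|\alpha_t^{k,j}|^2\Big)dt\Big].
$$

**Theorem 5** ([4, Theorem 14]). *Assume (A), that $f$ and $g$ are Lipschitz in the measure uniformly in the state, and that $m_N\to\infty$. Let $(X,Y,Z)$ solve (1) with coefficients (3). There are numbers $\varepsilon_N\to0$ such that, if the players use $\alpha^{k,j}=-\Pi_kY$, no player can lower her cost by more than $\varepsilon_N$ by changing her own control.*

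The arXiv statement in [4] omits the minus sign and shifts the cell by one. We use the sign and cell on which the computation in its Section 5.2 relies.

*Proof.* Constants $C$ below do not depend on $N$, $m$, the player or her deviation.

**Step 1: no deviation.** We compare heat kernels, as is usual for lattice approximations [9]. Under the proposed controls, all players at site $k$ have the same state. Let $X^N_t\in H$ equal that state on $I_k$. The empirical measure is then $\mu^N_t=\mu_{X^N_t}$. Variation of constants gives
$$
X^N_t(z)=\int_{\mathbb S}p^N_t(z,y)\xi(y)\,dy+\int_0^tb(\mu^N_s)\,ds+\int_0^t\!\!\int_{\mathbb S}p^N_{t-s}(z,y)\big(W(ds,dy)-Y_s(y)\,dy\,ds\big),
$$
where, with $z_N=\lfloor Nz\rfloor/N$,
$$
p^N_t(z,y)=\sum_{-N/2<n\le N/2}e^{-4N^2\sin^2(\pi n/N)\,t}\,e^{2\pi\mathrm in(z_N-y_N)} .
$$
For almost every $z$, the same formula holds for $X_t(z)$, with $\mu_s=\mu_{X_s}$ and the kernel
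$$
p_t(z,y)=\sum_{n\in\mathbb Z}e^{-4\pi^2n^2t}e^{2\pi\mathrm in(z-y)}.
$$

Since $N|\sin(\pi n/N)|\ge2|n|$ for $|n|\le N/2$, the $n$th terms of both series are bounded by $e^{-16n^2t}$. Each term of $p^N_t$ converges uniformly to the corresponding term of $p_t$. Hence, for $t>0$,
$$
\eta_N(t):=\sup_z\|p^N_t(z,\cdot)-p_t(z,\cdot)\|_{L^2}^2\longrightarrow0 .
$$
By orthonormality, both kernels have squared $L^2(dy)$ norm at most $\sum_ne^{-32n^2t}\le Ct^{-1/2}$. Dominated convergence gives $\int_0^T\eta_N\to0$.

Let $q_N(t)=\max_kN\,E\int_{I_k}|X^N_t(z)-X_t(z)|^2dz$. This dominates $E|X^N_t-X_t|^2$, and hence $E\,\mathcal W_2(\mu^N_t,\mu_t)^2$. Subtract the two formulas, and use Cauchy–Schwarz, the Itô isometry and $|Y|\le M$:
$$
q_N(t)\le C\eta_N(t)+C\int_0^T\eta_N(s)\,ds+C\int_0^tq_N(s)\,ds .
$$
By Gronwall's lemma, $q_N(T)+\int_0^Tq_N\to0$. Since $\nabla f$ and $\nabla g$ are Lipschitz,
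$$
r_N^2:=\max_kE\int_0^T\big|\Pi_k\big(\Gamma_t(X^N)-\Gamma_t(X)\big)\big|^2dt\le C\Big(q_N(T)+\int_0^Tq_N\Big)\longrightarrow0.
$$

**Step 2: one deviation.** Suppose player $(k,j)$ adds $\delta$ to her control. Put
$$
\theta_t=\int_0^t\delta_s\,ds,\qquad R=\int_0^T|\delta_s|\,ds,\qquad\|\delta\|^2=E\int_0^T|\delta_s|^2ds .
$$
Let $\nu_t$ be the new empirical measure and $V^l_t$ the change in the mean state at site $l$. Then $V_0=0$ and
$$
\dot V^l_t=(\Delta_NV_t)^l+b(\nu_t)-b(\mu^N_t)+\mathbf 1_{l=k}\,\delta_t/m .
$$
Since $e^{t\Delta_N}$ is a stochastic matrix,
$$
\max_l|V^l_t|\le\frac Rm+C\int_0^t\mathcal W_2(\nu_s,\mu^N_s)\,ds .
$$

Players at the same site differ only through their controls. So the deviating player moves by $\theta_t+V^k_t-\theta_t/m$. The other players at her site move by $V^k_t-\theta_t/m$, and those at a site $l\ne k$ move by $V^l_t$. Therefore
$$
\mathcal W_2(\nu_t,\mu^N_t)\le\max_l|V^l_t|+\frac Rm+\frac R{\sqrt{Nm}} .
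$$
By Gronwall's lemma, both $\max_l|V^l_t|$ and $\mathcal W_2(\nu_t,\mu_t^N)$ are at most $CR/\sqrt m$.

The costs $f,g$ are Lipschitz in both variables. We may thus replace her state by $\Pi_kX^N_t+\theta_t$, and $\nu_t$ by $\mu^N_t$, with an error of at most $Cm^{-1/2}\|\delta\|$ in her cost. By convexity and Fubini's theorem, as in Corollary 3, the change in her cost is at least
$$
E\int_0^T\Pi_k\big(\Gamma_t(X^N)-Y_t\big)\cdot\delta_t\,dt+\tfrac12\|\delta\|^2-Cm^{-1/2}\|\delta\| .
$$
Since $\delta$ is adapted, we may replace $Y_t=E_t\Gamma_t(X)$ by $\Gamma_t(X)$ in the integral. The change in her cost is therefore at least
$$
\tfrac12\|\delta\|^2-\big(r_N+Cm^{-1/2}\big)\|\delta\|\ \ge\ -\tfrac12\big(r_N+Cm^{-1/2}\big)^2 .
$$
Take $\varepsilon_N=\frac12(r_N+Cm_N^{-1/2})^2$. ∎
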